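\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\def\HH{\mathcal H}
\def\BB{\mathcal B}
\def\GG{\mathcal G}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\EE{\mathcal E}
\def\WW{\mathcal W}
\def\OO{\mathcal O}
\def\RR{\mathbb R}
\def\Ass{\mathit{Ass}}
\def\Com{\mathit{Com}}
\def\Mag{\mathit{Mag}}
\def\one{\mathbf 1}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The $B_\infty$ operad and little cubes}
\author{Claude}
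\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M75; secondary 16E45, 55P48, 57T30}

\begin{abstract}
  We prove that the $B_\infty$~operad of Getzler and Jones is an
  $E_2$~operad over every commutative ring. More generally, we determine the
  homotopy type of the operad that describes actions of an arbitrary reduced
  simplicial operad on the bar construction. For an $E_n$~operad the answer
  is~$E_{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring~$R$. The normalized bar construction~$BA$ of an
augmented dg~algebra~$A=R\oplus\bar A$ is a dg~coalgebra. A common way to say
that $A$ is commutative up to higher homotopies is to give a unital
multiplication on~$BA$ that respects the coproduct. One then calls $A$ a
\emph{Hirsch algebra}~\cite{Kadeishvili}. The multiplication is encoded by
operations
$E_{kl}\colon\bar A^{\otimes k}\otimes\bar A^{\otimes l}\to\bar A$.
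Requiring it to be associative and allowing $A$ to be an $A_\infty$-algebra
gives the \emph{$B_\infty$-algebras} of Getzler and
Jones~\cite[Sec.~5.2]{GJ}. An associative Hirsch algebra with $E_{kl}=0$
for~$k>1$ is a \emph{homotopy Gerstenhaber algebra}. The dg~operads for these
three associative structures are related by surjections
\begin{equation}\label{three}
  B_\infty\longrightarrow\HH_{\Ass}\longrightarrow\GG.
\end{equation}

McClure and Smith \cite{MS1},~\cite{MS2} showed that $\GG$ is an
$E_2$~operad, that is, quasi-isomorphic to the chains on the little squares.
The much larger operad~$B_\infty$ is the one used by Getzler--Jones,
Voronov~\cite{Voronov} and Tamarkin~\cite{Tamarkin} in their work on
Deligne's conjecture and on formality. Keller's invariance theorem for the
Hochschild complex~\cite{Keller} is stated in the homotopy category of its
algebras. The homology of~$B_\infty$ contains the Gerstenhaber operad, but we
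know of no earlier determination of it, even over~$\mathbb Q$. So one may ask
whether $B_\infty$-algebras have the homotopy theory of $E_2$-algebras or a
richer one.

\begin{theorem}\label{main-B}
  Both maps in~\eqref{three} are equivariant homotopy equivalences in each
  arity. In particular, $B_\infty$ is an $E_2$~operad. Every
  $B_\infty$-algebra is naturally quasi-isomorphic to a homotopy Gerstenhaber
  algebra, and the two categories become equivalent when quasi-isomorphisms
  are inverted.
\end{theorem}

This is one case of a general result. Let $P$ be a simplicial operad that is
\emph{reduced}, meaning that $P(0)$ and~$P(1)$ are points. Write $C(-)$ for
normalized chains. A \emph{$P$-Hirsch algebra} is an augmented dg~algebra~$A$
with an action of~$C(P)$ on~$BA$ by coalgebra maps, the unit being the empty
word. Let $\HH_P$ be the dg~operad describing this structure on~$\bar A$, and
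let $\BB_P$ be its analogue for $A_\infty$-algebras. Thus
$\BB_{\Ass}=B_\infty$. We define an explicit simplicial operad~$P^+$ whose
vertices are finite partial orders with antichains labelled by~$P$.

\begin{theorem}\label{main-P}
  Let $P$ be any reduced simplicial operad.
  \begin{enumerate}
  \item The map~$\BB_P\to\HH_P$ is a quasi-isomorphism, and there is a natural
    zigzag of quasi-isomorphisms of dg~operads between $\HH_P$ and~$C(P^+)$,
    taken in positive arities.
  \item There is a weak equivalence
    \begin{equation}\label{hocolim}
      P^+(r)\simeq\hocolim_{(S_1|\cdots|S_k)}P(S_1)\times\dots\times P(S_k),
    \end{equation}
    where $(S_1|\cdots|S_k)$ runs through the ordered partitions
    of~$\{1,\dots,r\}$.
  \item If $P$ is an $E_n$~operad, $1\le n\le\infty$, then $P^+$ is an
    $E_{n+1}$~operad. Hence so are $\HH_P$ and~$\BB_P$.
  \end{enumerate}
\end{theorem}

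Franz~\cite{Franz} constructed a Hirsch algebra structure on the tensor
product of two homotopy Gerstenhaber algebras. It is not associative, and he
asked whether the bar construction is an
$A_\infty$-algebra~\cite[Question~3.4]{Franz}. We show that it is. Together
with the results above this makes his structure part of an $E_2$~structure.

\begin{theorem}\label{main-tensor}
  Let $A'$ and~$A''$ be homotopy Gerstenhaber algebras. Franz's product
  on~$B(A'\otimes A'')$ extends to a natural $A_\infty$~structure for which
  the shuffle map is a strict morphism. The Hirsch algebra~$A'\otimes A''$ is
  naturally quasi-isomorphic to a homotopy Gerstenhaber algebra.
\end{theorem}

In the $\infty$-categorical setting, the additivity theorem of
Dunn~\cite{Dunn} and Lurie \cite[Thm.~5.1.2.2]{Lurie} makes the bar
construction of an $E_{n+1}$-algebra an $E_n$-algebra. Theorem~\ref{main-P}
says that \emph{strict} actions on the classical bar construction contain the
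same information, although $P$ is not assumed to be cofibrant. The
corresponding statement for strictly interchanging actions is false, by the
Eckmann--Hilton argument. The closest results on the chain level that we know
are the following. Fresse~\cite{Fresse} constructed a Hopf
$E_\infty$~structure on the bar construction of an $E_\infty$-algebra.
Kadeishvili~\cite{Kadeishvili} and Young~\cite{Young} related dg~bialgebras
and homotopy Gerstenhaber algebras through the cobar construction.
Proposition~\ref{free} below builds on an idea of Loday and Ronco~\cite{LR},
who described free $B_\infty$-algebras without differential by means of
algebras with two associative products. The definition of~$P^+$ is modelled
on Berger's complete graph operad~\cite{Berger}, and for~$P=\Ass$
formula~\eqref{hocolim} is Milgram's permutahedral model~\cite{Milgram}.

Section~\ref{sec:notation} fixes conventions. In Section~\ref{sec:free} we
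build the free $P$-Hirsch algebra arity by arity and find that its bar
construction is a free $C(P)$-algebra. This computes the homology of~$\HH_P$.
The operad~$P^+$ is studied in Section~\ref{sec:plus} and compared
with~$\HH_P$ in Section~\ref{sec:proof}. Tensor products are the subject of
Section~\ref{sec:tensor}.

\section{Notation}\label{sec:notation}

Complexes are graded homologically, and $s$ is the suspension. Algebras may be
unbounded, but dg~operads are non-negatively graded. We write $\pm$ for Koszul
signs and identify a poset with its nerve. The bar
construction~$BA=T(s\bar A)$ has the empty word~$\one$, the
projection~$\pr\colon BA\to s\bar A$ and the twisting
cochain~$\alpha=s^{-1}\pr$. Reduced coproducts are denoted by~$\bar\Delta$ and
the cobar construction by~$\Omega$.

By an \emph{equivalence} we mean a chain homotopy equivalence of complexes of
$R$-modules. A short exact sequence of complexes that splits as a sequence of
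graded modules gives an exact triangle in the homotopy category. A morphism of
such sequences is therefore an equivalence on all three terms if it is one on
two of them. In particular, for finite graded-split filtrations equivalences
can be recognized on the graded pieces.

A \emph{species}~$M$ assigns a complex~$M(S)$ to each finite set~$S$,
functorially in bijections. We put $M(r)=M(\{1,\dots,r\})$. Species form a
symmetric monoidal category with
\[
  (M\otimes N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S'').
\]
Equivalences and contractibility are understood arity by arity, without
equivariance. We call $M$ \emph{$\Sigma$-projective} if each~$M(r)$ is
degreewise projective over the group ring of the symmetric group. Let $I$ be
the species~$R$ concentrated in arity~$1$. Augmented algebras and coaugmented
coalgebras in species are assumed to equal~$R$ in arity~$0$. If $\PP$ is a
dg~operad and $Z(\emptyset)=0$, then the free $\PP$-algebra on~$Z$ is
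\begin{equation}\label{circ}
  (\PP\circ Z)(S)=\bigoplus_{\lambda}\PP(\lambda)\otimes
  \bigotimes_{T\in\lambda}Z(T),
\end{equation}
where $\lambda$ runs through the unordered partitions of~$S$. In particular,
$\PP$ itself is the free $\PP$-algebra on~$I$.

A \emph{Hopf operad} will always be an operad~$\PP$ in counital dg~coalgebras
with $\PP(0)=R\,{*}$ and~$\PP(1)=R\,1$. Inserting~$*$ defines
restrictions~$p|_T\in\PP(T)$ for $p\in\PP(S)$ and~$T\subset S$. If $P$ is a
reduced simplicial operad, then $C(P)$ is a Hopf operad by means of the
Alexander--Whitney and shuffle maps. For an operad of sets we write $P$ in
place of~$C(P)$. Examples are the operads $\Com$, $\Ass$ and~$\Mag$ of
commutative monoids, monoids and unital magmas. The tensor product of two
$\PP$-algebras is a $\PP$-algebra. A \emph{$\PP$-bialgebra} is a $\PP$-algebra
and dg~coalgebra whose coproduct and counit are maps of $\PP$-algebras.

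A \emph{$\PP$-Hirsch algebra}, in complexes or in species, is an augmented
dg~algebra~$A$ with a $\PP$-bialgebra structure on the dg~coalgebra~$BA$ such
that $*$ acts as~$\one$. Morphisms are maps~$f$ of augmented dg~algebras such
that $Bf$ commutes with~$\PP$. Write $p\langle b\rangle$ for the action
of~$p\in\PP(n)$ on a tuple of words~$b=(b_1,\dots,b_n)$, not all empty, and
put $E_p(b)=\alpha(p\langle b\rangle)$. Then
\begin{equation}\label{action}
  p\langle b\rangle=\sum_{m\ge1}\sum\pm
  \bigl[E_{p^{(1)}}(b^{(1)})\bigm|\cdots\bigm|E_{p^{(m)}}(b^{(m)})\bigr].
\end{equation}
Here $\sum p^{(1)}\otimes\dots\otimes p^{(m)}$ is the iterated coproduct. Each
word~$b_i$ is cut into $m$~consecutive pieces~$b_i^{(j)}$, in such a way that
every tuple~$b^{(j)}$ contains a letter. The axioms say that $E_p(b)$ is
linear and equivariant in~$p$ and that
\begin{subequations}\label{relations}
\begin{align}
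  \label{rel-unit}
  E_1&=\alpha,\qquad
  E_p(b)=E_{p\circ_i*}(b_1,\dots,\widehat{b_i},\dots,b_n)
  \quad\text{if $b_i=\one$},\\
  \label{rel-comp}
  E_{p\circ_iq}(b)&=\pm E_p\bigl(b_1,\dots,b_{i-1},
    q\langle b_i,\dots,b_j\rangle,b_{j+1},\dots\bigr),\\
  \label{rel-diff}
  dE_p(b)&=\pm E_{dp}(b)+\sum_i\pm E_p(\dots,db_i,\dots)
    +\sum\pm E_{p^{(1)}}(b^{(1)})\,E_{p^{(2)}}(b^{(2)}).
\end{align}
\end{subequations}
Let $\HH_\PP$ be the dg~operad presented by an associative product, the
operations~$E_p(b)$ and these relations. In this presentation the words~$b_i$
use each letter of a finite set~$S\ne\emptyset$ exactly once, and
$E_p(b)\in\HH_\PP(S)$ has degree~$|p|+|S|-1$. The $\HH_\PP$-algebras are the
augmentation ideals of $\PP$-Hirsch algebras. Replacing dg~algebras by
$A_\infty$-algebras with strict morphisms, we similarly get a
dg~operad~$\BB_\PP$ and a surjection~$\BB_\PP\to\HH_\PP$. The Hirsch operad
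of~\cite{Franz}, without its unit and augmentation, is~$\HH_{\Mag}$.

We also need the reduced Boardman--Vogt construction~$W\PP$, see
\cite{BV},~\cite{Fresse}. For~$n\ge2$ the complex~$W\PP(n)$ is spanned by
rooted trees with $n$~labelled leaves and at least two inputs at each vertex.
Vertices are decorated by~$\PP$, and inner edges by cellular chains
on~$[0,1]$, thought of as lengths. Edges of length~$0$ are contracted, and
composition is grafting along an edge of length~$1$. Inserting~$*$ deletes a
leaf. If this leaves a vertex with one input, the vertex is erased and the two
adjacent lengths are replaced by their maximum, where outer edges have
length~$1$. The maximum induces a coalgebra map, so $W\PP$ is a Hopf operad.
In positive arities and without its differential, it is the free operad on the
trees all of whose inner edges carry the $1$-cell. Contracting all edges gives
a morphism of Hopf operads~$W\PP\to\PP$. Filtering by the number of inner
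edges shows that it is an equivalence.

\section{Construction of the free algebras}\label{sec:free}

Let $\PP$ be a Hopf operad.

\begin{proposition}\label{free}
  Let $A=R\oplus\HH_\PP$ or~$A=R\oplus\BB_\PP$ be the free algebra on~$I$.
  \begin{enumerate}
  \item There is a contractible subspecies~$K\subset BA$ such that
    \[
      \PP\circ(sI\oplus K)\longrightarrow BA
    \]
    is an isomorphism of dg~$\PP$-algebras.
  \item The algebra~$A$ remains free on~$I$ when differentials are forgotten.
    That is, it is free among the graded species~$A'$ with an associative
    product (respectively, with operations~$m_k$, $k\ge2$) and an unrelated
    graded $\PP$-bialgebra structure on the tensor coalgebra~$T(s\bar A')$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Call a species \emph{$r$-truncated} if it is defined only on sets with at
  most $r$~elements. All our notions make sense for truncated species. By
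  induction on~$r$ we construct an $r$-truncated algebra~$A$ that is free
  on~$I$ and satisfies (1) and~(2). In the associative case it will also be a
  tensor algebra~$T(G)$ as a graded algebra. The union over~$r$ is then the
  algebra of the statement. For~$r=1$ take $A=R\oplus I$ and~$K=0$. Now let
  $r\ge2$, and let $A$ and~$K$ be given in arities below~$r$.

  \emph{Step 1: Adding products.}
  Let $A^\circ$ be the $r$-truncated dg~algebra or $A_\infty$-algebra that
  extends~$A$ freely. We set
  \[
    K(r)=BA^\circ(r)=s\bar A^\circ(r)\oplus B_{\ge2}(r),
  \]
  where $B_{\ge2}$ is spanned by the words with at least two letters. These
  letters lie in~$A$. We claim that $K(r)$ is contractible.

  The $A_\infty$~operad is free as a graded operad. In that case we therefore
  have $A^\circ(r)=\bigoplus_{k\ge2}m_k\otimes\bar A^{\otimes k}(r)$, and the
  component~$B_{\ge2}(r)\to s\bar A^\circ(r)$ of the bar differential is
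  bijective. So $K(r)$ is the cone of an isomorphism.

  In the associative case $A^\circ=T(G)$ with $G$ in arities below~$r$. Filter
  $K(r)$ by the number~$k$ of factors from~$G$, which satisfies $2\le k\le r$.
  Each of the $k-1$~gaps between the factors holds a bar or a product sign.
  Up to a shift, the $k$-th graded piece is thus the tensor product
  of~$G^{\otimes k}(r)$, equipped with the linear part of the differential,
  and $k-1$~copies of the complex~$R\xrightarrow{\cong}R$. It is contractible.

  \emph{Step 2: Adding the operations of~$\PP$.}
  Consider the $r$-truncated dg~$\PP$-algebra $D=\PP\circ(sI\oplus K)$. It
  agrees with~$BA^\circ$ in arities below~$r$, and it contains
  $BA^\circ(r)=K(r)$ as a direct summand. Let $\Delta\colon D\to D\otimes D$
  be the map of $\PP$-algebras that is given on the generators~$sI\oplus K$ by
  the coproduct of~$BA^\circ$. It is coassociative and counital because this
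  holds on generators. In arities below~$r$ it is the old coproduct, since
  that is also a map of $\PP$-algebras. Hence $D$ is a $\PP$-bialgebra
  containing~$BA^\circ$ as a dg~subcoalgebra.

  \emph{Step 3: $D$ is a bar construction.}
  For~$c\in D(r)$ put
  \[
    u(c)=\sum_{k\ge2}\pr^{\otimes k}\bar\Delta^{(k)}c\;\in\;B_{\ge2}(r),
  \]
  where $\bar\Delta^{(k)}$ is the iterated reduced coproduct with $k$~factors.
  This is defined because all factors have arity below~$r$. Every element~$x$
  of positive arity in a tensor coalgebra equals
  $\sum_{k\ge1}\pr^{\otimes k}\bar\Delta^{(k)}x$. Applying this to both
  factors of~$\bar\Delta c$ and using coassociativity, we get
  $\bar\Delta c=\bar\Delta u(c)$. Moreover, $u$ is the identity
  on~$B_{\ge2}(r)$ and vanishes on the subcomplex~$L\subset D(r)$ of primitive
  elements. Therefore
  \begin{equation}\label{split}
    D(r)=L\oplus B_{\ge2}(r)
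  \end{equation}
  as graded modules, equivariantly.

  Define $A(r)=s^{-1}L$. This complex contains~$A^\circ(r)$, so $A$ becomes an
  $r$-truncated algebra containing~$A^\circ$. By~\eqref{split} we have $BA=D$
  as graded coalgebras. The differentials agree on~$BA^\circ$ and on~$L$,
  hence everywhere. This proves~(1). The graded module~$s\bar A^\circ(r)$ is
  an equivariant direct summand of~$K(r)$, hence of~$D(r)$, hence of~$L$. In
  the associative case we let $sG(r)$ be a complement in~$L$. Then $A=T(G)$
  continues to hold.

  \emph{Step 4: The universal property.}
  Let $A'$ be another $r$-truncated algebra of the kind considered, and let
  $f\colon A\to A'$ be a morphism defined in arities below~$r$. It extends
  uniquely to a map of algebras~$f^\circ\colon A^\circ\to A'$. The restriction
  of~$Bf^\circ$ to~$sI\oplus K$ extends uniquely to a map of
  $\PP$-algebras~$F\colon D\to BA'$, which agrees with~$Bf^\circ$
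  on~$BA^\circ$. It commutes with the coproducts on generators, hence
  everywhere. So it maps~$L$ to the primitives~$s\bar A'(r)$. This extends~$f$
  to~$A(r)$, and $F=Bf$ by~\eqref{split}. Every choice was forced, so the
  extension is unique. The same argument applies without differentials, which
  gives~(2).
\end{proof}

Make $\PP\circ sI$ a $\PP$-bialgebra by declaring $sI$ primitive, and let
$M_\PP$ be the augmentation ideal of~$\Omega(\PP\circ sI)$. Explicitly,
\begin{equation}\label{M}
  M_\PP(S)=\bigoplus_{(S_1|\cdots|S_k)}
  s^{|S|-k}\,\PP(S_1)\otimes\dots\otimes\PP(S_k),
\end{equation}
where the sum is over the ordered partitions of~$S$. Apart from its internal
part, the differential splits a block into two non-empty blocks~$(S'|S'')$ by
the formula $p\mapsto\sum\pm\,p^{(1)}|_{S'}\otimes p^{(2)}|_{S''}$. For
instance, $M_{\Com}(S)$ is the cellular chain complex of the permutahedron.
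For~$A=R\oplus\HH_\PP$ the coalgebra map~$\PP\circ sI\to BA$ has an adjoint
\[
  j\colon M_\PP\to\HH_\PP,\qquad
  p_1\otimes\dots\otimes p_k\mapsto\pm E_{p_1}\cdots E_{p_k},
\]
where each~$E_{p_i}$ is evaluated on the one-letter words from~$S_i$. It is
natural in~$\PP$.

\begin{corollary}\label{homology}
  The maps $j\colon M_\PP\to\HH_\PP$ and~$\BB_\PP\to\HH_\PP$ are equivalences.
  If a morphism of Hopf operads~$\PP\to\PP'$ is an equivalence, then so is
  $\HH_\PP\to\HH_{\PP'}$. If $\PP$ is $\Sigma$-projective, then so are
  $\HH_\PP$ and~$\BB_\PP$.
\end{corollary}

\begin{proof}
  By Proposition~\ref{free} and~\eqref{circ}, $BA$ is the direct sum
  of~$\PP\circ sI$ and of tensor products with a contractible factor. So
  $\PP\circ sI\to BA$ is an equivalence in both cases. The functor~$\Omega$
  preserves equivalences since word length is bounded in each arity. For a
  dg~algebra~$A$ the counit~$\Omega BA\to A$ is an equivalence, as one sees by
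  filtering by the number of letters as in Step~1. Hence $j$ is an
  equivalence, and the claim about~$\PP\to\PP'$ follows from~\eqref{M}.

  The map~$\BB_\PP\to\HH_\PP$ induces an equivalence of bar constructions,
  because it does so under~$\PP\circ sI$. If it is an equivalence in arities
  below~$r$, then in arity~$r$ it induces one on the quotients~$BA/s\bar A$,
  hence also on~$s\bar A$.

  Tensor products of $\Sigma$-projective species are $\Sigma$-projective. If
  $\PP$ is $\Sigma$-projective, then $\PP\circ Z$ is, as a graded species, a
  summand of a sum of shifted tensor powers of~$Z$. The last claim now follows
  inductively from Steps 1 and~2 and~\eqref{split}.
\end{proof}

\begin{lemma}\label{quasi-free}
  Assume that in positive arities $\PP$ is the free graded operad on a
  species~$G$. As graded operads, $\HH_\PP$ and~$\BB_\PP$ are then obtained
  from the associative and the $A_\infty$~operad by freely adjoining the
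  operations~$E_g(b)$, where $g\in G$ and all words~$b_i$ are non-empty. The
  only relations among these are linearity and equivariance in~$g$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{free}\,(2) it suffices to classify the graded
  $\PP$-bialgebra structures on a tensor coalgebra~$T(V)$ in species. An
  augmented $\PP$-algebra structure with unit~$\one$ amounts to arbitrary
  equivariant maps~$G(n)\otimes\bar T(V)^{\otimes n}\to\bar T(V)$. It is a
  bialgebra structure if and only if
  \[
    \bar\Delta\,g\langle b\rangle=\sum\pm\,
    g^{(1)}\langle b^{(1)}\rangle\otimes g^{(2)}\langle b^{(2)}\rangle
  \]
  for all~$g\in G$. The right-hand side involves only smaller arities. If the
  condition holds there, then this side is the reduced coproduct of the
  part~$m\ge2$ of~\eqref{action}. Hence the condition determines the component
  of~$g\langle b\rangle$ in~$T^{\ge2}(V)$ and leaves the one in~$V$ arbitrary.
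\end{proof}

\begin{example}
  Let $R$ be a field and $P$ a reduced operad of finite sets
  with~$P(2)\ne\emptyset$. The coalgebra~$D=P\circ sI$ is cocommutative, and
  it has a unital multiplication that respects the coproduct. Let $L$ be its
  species of primitives, and order~$S$. Multiplying from left to right, with
  the blocks of a partition~$\lambda$ sorted by their minima, gives a map
  \[
    \bigoplus_\lambda\bigotimes_{T\in\lambda}L(T)\longrightarrow D(S).
  \]
  Under it the coproduct corresponds to distributing the blocks over two
  factors, so the map is injective. It is also surjective. Indeed, if
  $\lambda$ is a finest partition along which the iterated coproduct of an
  element is non-zero, then this coproduct lies
  in~$\bigotimes_{T\in\lambda}L(T)$, and we may subtract its image and
  continue.

  So $M_P(S)$ is the sum over~$\lambda$ of~$\bigotimes_{T\in\lambda}L(T)$
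  tensored with the chains on a permutahedron. The summand for~$\lambda$ has
  homology only in degree~$|S|-|\lambda|$. Consequently,
  \[
    1+\sum_{r,k\ge1}\dim H_{r-k}(\HH_P(r))\,t^k\frac{x^r}{r!}
    =\Bigl(\sum_{r\ge0}|P(r)|\,\frac{x^r}{r!}\Bigr)^{t}.
  \]
  For~$P=\Ass$ this is $(1-x)^{-t}$, which gives the Betti numbers of the
  configuration spaces of the plane. In arity~$3$ they are $1$,~$3$,~$2$. For
  the non-associative Hirsch operad~$\HH_{\Mag}$ one gets $1$,~$3$,~$8$
  instead.
\end{example}

\section{Construction of the operad $P^+$}\label{sec:plus}

Let $\OO(S)$ be the set of strict partial orders~$\kappa\subset S\times S$,
ordered by inclusion. An ordered partition~$(S_1|\cdots|S_k)$ is regarded as
the partial order in which $x<y$ if the block of~$x$ precedes that of~$y$. The
ordered partitions form a subposet~$\Pi(S)\subset\OO(S)$, opposite to the face
poset of the permutahedron. Put
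\[
  U_\kappa=\{\,x\in\RR^S : x_i<x_j\text{ whenever }(i,j)\in\kappa\,\}.
\]
This set is open, convex and non-empty. Each~$x\in\RR^S$ determines the
ordered partition~$\pi(x)=\{(i,j):x_i<x_j\}$.

\begin{lemma}\label{cofinal}
  For each~$\kappa\in\OO(S)$ the
  poset~$\Pi_\kappa=\{\pi\in\Pi(S):\pi\supset\kappa\}$ is contractible. Hence
  a homotopy colimit over~$\OO(S)$ is weakly equivalent to its restriction
  to~$\Pi(S)$.
\end{lemma}

\begin{proof}
  Give $\Pi_\kappa$ the topology with minimal open sets~$\Pi_\pi$. Under the
  map $U_\kappa\to\Pi_\kappa$, $x\mapsto\pi(x)$, the preimage of~$\Pi_\pi$ is
  the contractible open set~$U_\pi$. By McCord's theorem~\cite{McCord} the
  nerve of~$\Pi_\kappa$ is therefore weakly equivalent to~$U_\kappa$. The
  second claim is the cofinality theorem for homotopy colimits.
\end{proof}

Let $P$ be an operad of sets such that $P(0)$ is a point.
For~$\kappa\in\OO(S)$ let $P_\kappa$ be the set of families~$p=(p_T)$, where
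$T$ runs through the antichains of~$\kappa$, the element~$p_T$ lies in~$P(T)$,
and $p_T|_{T'}=p_{T'}$ for~$T'\subset T$. If $\kappa\subset\kappa'$, then each
antichain of~$\kappa'$ is one of~$\kappa$, which gives a
map~$P_\kappa\to P_{\kappa'}$. We define
\[
  P^+(S)=\{\,(\kappa,p):\kappa\in\OO(S),\ p\in P_\kappa\,\},
\]
ordered by $(\kappa,p)\le(\kappa',p')$ if $\kappa\subset\kappa'$ and $p$ maps
to~$p'$. For example, $\Com^+=\OO$, and $\Ass^+(2)$ is a circle with four
vertices.

The composite of~$(\kappa,p)\in P^+(S)$ with
elements~$(\kappa_i,q_i)\in P^+(S_i)$, $i\in S$, is defined as follows. Its
partial order is the lexicographic one: for $x\in S_i$ and~$y\in S_j$ we have
$x<y$ if $(i,j)\in\kappa$, or if $i=j$ and~$(x,y)\in\kappa_i$. An antichain is
a union of non-empty antichains~$T_i\subset S_i$, where $i$ runs through an
antichain~$T$ of~$\kappa$. It gets the
label~$p_T\bigl((q_{i,T_i})_{i\in T}\bigr)$. The operad axioms for~$P$ imply
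that these labels are compatible with restriction and that $P^+$ is an operad
of posets.

The trivial orders form a copy of~$P$ in~$P^+$. The linear orders with
labels~$1\in P(1)$ form a copy of~$\Ass$, whose product we write as
juxtaposition. For $p\in P(n)$ and words~$b'_i$,~$b''_i$ in distinct letters
one has
\begin{equation}\label{interchange}
  p(b'_1b''_1,\dots,b'_nb''_n)\le p(b'_1,\dots,b'_n)\,p(b''_1,\dots,b''_n).
\end{equation}
Indeed, the order on the right contains the one on the left, and on both sides
an antichain is labelled by the restriction of~$p$ to the words it meets.

For a simplicial operad~$P$ with a point in arity~$0$, we let $P^+$ be the
diagonal of the nerves of the posets~$(P_q)^+$. In other words,
$P^+(S)=\hocolim_{\kappa\in\OO(S)}P_\kappa$. For an ordered partition we have
$P_{(S_1|\cdots|S_k)}=\prod_iP(S_i)$, so Lemma~\ref{cofinal}
gives~\eqref{hocolim}. In particular, $P\mapsto P^+$ preserves weak
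equivalences.

From now on we replace spaces by their singular sets. Let $\CC_n$ be the
operad of little $n$-cubes. A simplicial \emph{$E_n$~operad} is one that is
connected to~$\CC_n$ by weak equivalences of operads with a point in
arity~$0$. Reduced examples are $\Ass$ for~$n=1$ and the filtration stages of
the Barratt--Eccles operad~\cite{Berger}.

\begin{proposition}\label{cubes}
  If $P$ is an $E_n$~operad, then $P^+$ is an $E_{n+1}$~operad.
\end{proposition}

\begin{proof}
  For~$n=\infty$ this follows from~\eqref{hocolim} because $\Pi(S)$ is
  contractible. For finite~$n$ we may assume $P=\CC_n$. Then $P_\kappa$
  consists of the $S$-tuples of little $n$-cubes in which cubes with
  incomparable indices have disjoint interiors. Let $J_\kappa$ be the space of
  $S$-tuples~$(l_i)$ of little intervals, possibly overlapping, such that
  $l_i$ lies to the left of~$l_j$ whenever~$(i,j)\in\kappa$. It is convex and
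  non-empty. Let $\DD(S)$ be the diagonal of the two-sided bar construction
  \[
    [q]\mapsto\coprod_{\kappa_0\subset\dots\subset\kappa_q}
    J_{\kappa_q}\times P_{\kappa_0}.
  \]
  Composing orders, intervals and cubes makes $\DD$ an operad. There are
  operad maps
  \[
    P^+\longleftarrow\DD\longrightarrow\CC_{n+1}.
  \]
  The first forgets the intervals and is a weak equivalence. The second sends
  $(l,c)$ to the cubes~$l_i\times c_i$. It remains to show that it is a weak
  equivalence.

  Let $X$ be the space of $S$-configurations in~$\RR\times\RR^n$, and let
  $V_\kappa\subset(\RR^n)^S$ be defined by $y_i\ne y_j$ for all distinct
  incomparable~$i$,~$j$. Define $\DD'(S)$ like~$\DD(S)$, with $U$ and~$V$ in
  place of $J$ and~$P$. Passing to centres gives the usual weak
  equivalence~$\CC_{n+1}(S)\to X$ and a map~$\DD(S)\to\DD'(S)$ over~$X$. The
  latter is a weak equivalence by Lemma~\ref{cofinal}, because all $J_\kappa$
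  and~$U_\kappa$ are contractible and $P_\pi\to V_\pi$ is a weak equivalence
  for~$\pi\in\Pi(S)$.

  The open sets~$U_\kappa\times V_\kappa$ cover~$X$, since $(x,y)$ lies in the
  one with~$\kappa=\pi(x)$. Let $\sigma$ be a singular simplex of~$X$. Before
  taking the diagonal, the fibre of~$\DD'(S)\to X$ over~$\sigma$ is the nerve
  of the poset of all~$\kappa$ such that $\sigma$ lies
  in~$U_\kappa\times V_\kappa$. If this poset is not empty, it has a largest
  element, namely the set of all~$(i,j)$ such that $x_i<x_j$ holds
  throughout~$\sigma$. Hence $\DD'(S)$ maps by a weak equivalence to the
  simplicial set of simplices that are small with respect to the cover. The
  inclusion of that set into~$X$ is a weak equivalence.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We begin with operads of sets. Put $\EE=W\Com$. For a reduced operad of
sets~$P$ let $P\otimes\EE$ be the aritywise tensor product of Hopf operads.
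The projection~$P\otimes\EE\to P$ is an equivalence.

Say that a chain on~$P^+(S)$ is \emph{carried by~$x\in P^+(S)$} if all its
vertices are~$\ge x$. If two chains are carried by $x$ and~$y$, then their
$i$-th composite is carried by~$x\circ_iy$. The projection~$P^+\to\OO$ maps
the elements above~$(\kappa,p)$ isomorphically to those above~$\kappa$. So it
identifies the chains carried by~$(\kappa,p)$ with those carried by~$\kappa$.

\begin{proposition}\label{compare}
  There is a morphism of dg~operads~$\phi\colon\HH_{P\otimes\EE}\to C(P^+)$,
  natural in the reduced operad of sets~$P$, that is an equivalence in
  positive arities.
\end{proposition}

\begin{proof}
  We send the product to the product of~$\Ass\subset P^+$, and we require that
  \begin{equation}\label{carrier}
    \phi\bigl(E_{p\otimes e}(b)\bigr)\quad\text{is carried by}\quad
    p(b_1,\dots,b_n)\in P^+(S).
  \end{equation}
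  The following observation will be used twice. Expand the right-hand side of
  one of the relations~\eqref{relations} by means of~\eqref{action}. If the
  operations in a term satisfy~\eqref{carrier}, then that term is carried by
  the element which \eqref{carrier} prescribes for the left-hand side. Indeed,
  deleting an empty word, differentiating~$e$ and multiplying adjacent letters
  do not change this element. Since $P$ consists of group-like elements,
  cutting the words increases it, by~\eqref{interchange}.

  First let $P=\Com$, and write $\kappa(b)\in\OO(S)$ for the element
  in~\eqref{carrier}. By Lemma~\ref{quasi-free} we have to define~$\phi$ on
  the operations~$E_g(b)$ for the generators~$g$ of~$\EE$. We use induction
  on~$|S|$ and then on~$|g|$. Once \eqref{carrier} holds for the generators up
  to some degree, it holds for all~$e\in\EE$ up to that degree. This follows
  from the observation applied to \eqref{rel-unit} and~\eqref{rel-comp}, by
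  induction on the number of generators in~$e$. By~\eqref{rel-diff} the
  chain~$z=\phi(dE_g(b))$ is therefore already defined, and it is a cycle
  carried by~$\kappa(b)$. If it has degree~$0$, then $|S|=2$ and $z$ is the
  difference of the two linear orders. We let $\phi(E_g(b))$ be the cone
  on~$z$, obtained by prepending the vertex~$\kappa(b)$ to each simplex. It
  has boundary~$z$ and satisfies~\eqref{carrier}. It is linear and equivariant
  in~$g$ because no choices are involved.

  For general~$P$ let $\phi(E_{p\otimes e}(b))$ be the unique chain
  satisfying~\eqref{carrier} that projects to~$\phi(E_e(b))$. By the
  observation, both sides of each defining relation of~$\HH_{P\otimes\EE}$ are
  carried by the same element. Their projections agree, so they are equal.
  Hence $\phi$ is a morphism of dg~operads, and it is natural in~$P$.

  By Corollary~\ref{homology} it remains to show that $\phi j$ is an
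  equivalence. Fix~$S$, and let $M_\pi$ be the summand of~$M_\EE(S)$ indexed
  by~$\pi\in\Pi(S)$ in~\eqref{M}. Consider the contravariant functors
  from~$\OO(S)$ to complexes given by
  \[
    M(\kappa)=\bigoplus_{\pi\supset\kappa}M_\pi\subset M_\EE(S),
    \qquad
    N(\kappa)=C\bigl(\{\kappa'\in\OO(S):\kappa'\supset\kappa\}\bigr).
  \]
  In each degree both are direct sums of representable functors. A basis
  element of~$M_\pi$ contributes the functor represented by~$\pi$, and a
  simplex contributes the one represented by its first vertex. The
  complex~$N(\kappa)$ has the homology of a point. So does~$M(\kappa)$: the
  equivalence~$\EE\to\Com$ makes it equivalent to the cellular chains on the
  union of the faces~$\pi\in\Pi_\kappa$ of the permutahedron, which is
  contractible by Lemma~\ref{cofinal}. Thus $M$ and~$N$ are projective
  resolutions of the constant functor~$R$.

  For~$P=\Com$ the map~$\phi j$ sends~$M_\pi$ to chains carried by~$\pi$, and
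  it sends each linear order to the corresponding vertex. So it defines a map
  of resolutions~$M\to N$, which is a homotopy equivalence of complexes of
  functors. Now take the tensor product over~$\OO(S)$ with the covariant
  functor~$\kappa\mapsto R[P_\kappa]$. We obtain an equivalence
  \[
    M_{P\otimes\EE}(S)=\bigoplus_\pi M_\pi\otimes R[P_\pi]\longrightarrow
    \bigoplus_{\kappa_0\subsetneq\dots\subsetneq\kappa_q}s^qR[P_{\kappa_0}]
    =C(P^+(S)).
  \]
  By the definition of~$\phi$, it is the map~$\phi j$ for~$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-P}]
  In view of Corollary~\ref{homology} and Section~\ref{sec:plus}, only the
  zigzag is missing. The normalized total complex~$|\QQ_\bullet|$ of a
  simplicial dg~operad is a dg~operad through the shuffle map, and $|-|$ takes
  levelwise quasi-isomorphisms to quasi-isomorphisms. The mapping
  spaces~$P(r)^{\Delta^q}$ form a reduced simplicial operad~$P^{\Delta^q}$
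  whose operad of vertices is~$P_q$. Consider the natural morphisms of
  dg~operads
  \[
    \HH_P\to\bigl|\HH_{P^{\Delta^\bullet}}\bigr|
    \leftarrow\bigl|\HH_{P_\bullet}\bigr|
    \leftarrow\bigl|\HH_{P_\bullet\otimes\EE}\bigr|
    \xrightarrow{\ \phi\ }\bigl|C((P_\bullet)^+)\bigr|
    \to C(P^+).
  \]
  For every simplicial set~$X$ the map~$X\to X^{\Delta^q}$ is a homotopy
  equivalence. Hence the first map is a quasi-isomorphism by
  Corollary~\ref{homology}, and so is the third. The fourth is one by
  Proposition~\ref{compare}. The fifth is the Eilenberg--Zilber shuffle map
  from the total complex to the chains on the diagonal.

  For the second map we replace $\HH$ by~$M$, using Corollary~\ref{homology},
  and filter by the number of blocks in~\eqref{M}. By the Eilenberg--Zilber
  theorem we are reduced to the maps
  $|R[X_\bullet]|\to|C(X^{\Delta^\bullet})|$ for~$X=\prod_iP(S_i)$. These are
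  induced by the map of bisimplicial sets
  \[
    \Hom(\Delta^q,X)\longrightarrow\Hom(\Delta^q\times\Delta^m,X).
  \]
  For fixed~$m$ this is the homotopy equivalence~$X\to X^{\Delta^m}$, so it
  induces a quasi-isomorphism of total complexes.
\end{proof}

To pass from operads to algebras we use May's two-sided bar
construction~\cite{May}.

\begin{lemma}\label{rectify}
  Let $\QQ\to\QQ'$ be a quasi-isomorphism of $\Sigma$-projective dg~operads.
  Then it is an equivariant homotopy equivalence in each arity. Every
  $\QQ$-algebra is naturally quasi-isomorphic to a $\QQ'$-algebra, and
  restriction is an equivalence of homotopy categories.
\end{lemma}

\begin{proof}
  The first claim holds because the complexes are bounded below and degreewise
  projective. It implies that the map of free algebras~$\QQ(V)\to\QQ'(V)$ is
  an equivalence for every complex~$V$. For a $\QQ$-algebra~$A$ we therefore
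  have natural quasi-isomorphisms of $\QQ$-algebras
  \[
    A\longleftarrow|B_\bullet(\QQ,\QQ,A)|\longrightarrow
    |B_\bullet(\QQ',\QQ,A)|.
  \]
  The last term is a $\QQ'$-algebra. If $A$ is a $\QQ'$-algebra, then the
  canonical map from the last term to~$A$ is a map of $\QQ'$-algebras, and it
  is a quasi-isomorphism because the other two are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-B}]
  By Theorem~\ref{main-P} for~$P=\Ass$, the map~$B_\infty\to\HH_{\Ass}$ is a
  quasi-isomorphism of $E_2$~operads. The operad~$\GG$ is the second stage of
  the surjection operad; it is $\Sigma$-free and quasi-isomorphic
  to~$C(\CC_2)$ \cite{MS1},~\cite{MS2}. The operad~$H(\CC_2;R)$ is the
  Gerstenhaber operad~\cite{Cohen}. It is generated in arity~$2$ and free of
  rank~$r!$ in arity~$r$. The map~$\HH_{\Ass}\to\GG$ is bijective in
  arity~$2$, where both sides have as basis the product, $E_{11}$ and their
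  transposes. So it is surjective in homology. A surjection between free
  modules of the same finite rank is bijective. Now apply
  Corollary~\ref{homology} and Lemma~\ref{rectify}.
\end{proof}

The next result extends the theorem of Fresse quoted in the introduction to
all~$n$, and it supplies a converse.

\begin{corollary}
  Let $P$ be a reduced $E_n$~operad on which the symmetric groups act freely.
  Consider dg~operads in positive arities only.
  \begin{enumerate}
  \item The homotopy categories of $P$-Hirsch algebras and of
    $C(\CC_{n+1})$-algebras are equivalent.
  \item For every dg~operad~$\QQ$ quasi-isomorphic to~$C(\CC_{n+1})$ there is
    a quasi-isomorphism~$\BB_{WC(P)}\to\QQ$. In particular, the bar
    construction of a $\QQ$-algebra is naturally a $WC(P)$-bialgebra.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The ends of the zigzag from~$\HH_P$ to~$C(\CC_{n+1})$ are
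  $\Sigma$-projective, and all its terms are projective over~$R$. Tensoring
  aritywise with the chains on the Barratt--Eccles operad makes all terms
  $\Sigma$-projective. So (1) follows from Lemma~\ref{rectify}. By
  Corollary~\ref{homology}, $\BB_{WC(P)}$ is quasi-isomorphic to~$\HH_P$,
  hence to~$\QQ$. By Lemma~\ref{quasi-free} it is free as a graded operad on
  $\Sigma$-projective generators of arity at least~$2$, which can be attached
  in order of arity and degree. It is therefore cofibrant in the projective
  model structure~\cite{Hinich}, in which every operad is fibrant. This
  gives~(2).
\end{proof}

\section{Tensor products}\label{sec:tensor}

Let $A'$ and~$A''$ be homotopy Gerstenhaber algebras. Put $A=A'\otimes A''$,
$F=BA'\otimes BA''$ and~$D=BA$. Franz's theorem \cite[Thm.~1.1]{Franz}
provides a natural Hirsch algebra structure on~$A$ such that the shuffle
map~$\nabla\colon F\to D$ is multiplicative.

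Let $\WW=W\Ass$. Its generators of arity~$2$ span a copy of~$\Mag$, and the
symmetric groups permute all generators freely, up to sign. The
complex~$\WW(n)$ consists of the chains on $n!$~cubically subdivided
associahedra, so the $A_\infty$~operad maps to~$\WW$ \cite{BV}. The
dg~bialgebra~$F$ is a $\WW$-bialgebra through~$\WW\to\Ass$.

\begin{proposition}\label{extend}
  Franz's structure extends to a natural $\WW$-Hirsch algebra structure on~$A$
  such that $\nabla$ is a map of $\WW$-algebras.
\end{proposition}

\begin{proof}
  Grade $F$ and~$D$ by \emph{weight}, the number of tensor factors from
  $\bar A'$ and~$\bar A''$. The coproducts and~$\nabla$ preserve weight, and
  the differentials do not increase it. Their weight-preserving part~$d_0$ is
  the differential obtained when the products on $\bar A'$ and~$\bar A''$ are
  replaced by zero. Apply the Eilenberg--Zilber contraction~\cite{EM} to the
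  simplicial bar constructions of these two trivial algebras. It shows that
  $\nabla$ embeds $(F,d_0)$ into~$(D,d_0)$ with a natural, naturally
  contractible complement, compatibly with weights. We regard $F$ as contained
  in~$D$. For each~$n$ we get a decomposition
  $\bar D^{\otimes n}=\bar F^{\otimes n}\oplus N$ of the same kind.

  We define the action of the generators of arity~$n\ge3$ by induction on
  arity and degree, one orbit at a time. Let $\WW'\supset\Mag$ be the Hopf
  suboperad whose action is already defined and compatible with~$\nabla$. Let
  $g\in\WW(n)$ be the next generator. Its proper faces and its restrictions
  lie in~$\WW'$, so $V=\WW'(n)\oplus Rg$ is a dg~coalgebra. We need a twisting
  cochain
  \[
    E\colon X=V\otimes D^{\otimes n}\to\bar A,\qquad d(E)=E\cup E,
  \]
  that vanishes in weight~$0$. It is prescribed
  on~$\WW'(n)\otimes D^{\otimes n}$, on~$V\otimes F^{\otimes n}$ and,
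  by~\eqref{rel-unit}, on the tensors with a factor~$\one$. These
  prescriptions are twisting cochains on dg~subcoalgebras, and they agree on
  intersections by induction. So $E$ is given on the sum~$Y$ of these
  subcoalgebras, and $X=Y\oplus(g\otimes N)$ as graded modules.

  Let $X_w$ be the sum of~$Y$ and the part of~$g\otimes N$ of weight at
  most~$w$. It is a dg~subcoalgebra, and $X_0=Y$. Suppose that $E$ is a
  twisting cochain on~$X_{w-1}$, and extend it by zero to~$X_w$. The
  error~$\theta=d(E)-E\cup E$ vanishes on~$X_{w-1}$. Since $E$ vanishes in
  weight~$0$, its cup product with any map vanishing on~$X_{w-1}$ is zero
  on~$X_w$. Hence
  \[
    d(\theta)=E\cup\theta-\theta\cup E=0.
  \]
  The complex~$X_w/X_{w-1}$ is the weight~$w$ part of~$g\otimes(N,d_0)$. Its
  natural contraction gives a natural map~$\eta\colon X_w/X_{w-1}\to\bar A$
  with~$d(\eta)=\theta$. Then $E-\eta$ is a twisting cochain on~$X_w$.

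  In the limit we obtain a map of dg~coalgebras~$X\to D$ by
  formula~\eqref{action}. It defines the action of~$g$, and by freeness that
  of the suboperad generated by $\WW'$ and~$g$. This action is compatible with
  differential and coproduct because it is so on generators. It extends the
  action on~$F$ because a coalgebra map to~$D$ is determined by its twisting
  cochain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-tensor}]
  The first claim follows from Proposition~\ref{extend} by restriction to the
  $A_\infty$~operad. By Corollary~\ref{homology} and Theorem~\ref{main-B}, the
  maps
  \[
    \HH_\WW\longrightarrow\HH_{\Ass}\longrightarrow\GG
  \]
  are quasi-isomorphisms of $\Sigma$-projective operads under~$\HH_{\Mag}$.
  Lemma~\ref{rectify} connects~$A$ to a homotopy Gerstenhaber algebra by
  natural quasi-isomorphisms of $\WW$-Hirsch algebras. These are in particular
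  maps of Hirsch algebras.
\end{proof}

For an $E_n$~operad~$P$, Proposition~\ref{cubes} and the additivity theorem
identify~$P^+$ with the tensor product of $\infty$-operads~$E_1\otimes P$. We
expect the same in general, but have neither proved nor used it.

\begin{question}
  Is $P^+$ a model for~$E_1\otimes P$ for every reduced simplicial operad~$P$?
\end{question}

\end{document}
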